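\documentclass{elsarticle}

\usepackage{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{{\bf Theorem}}
\newtheorem{corollary}[subsection]{{\bf Corollary}}
\newtheorem{proposition}[subsection]{{\bf Proposition}}
\newtheorem{lemma}[subsection]{{\bf Lemma}}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fii}{\mathfrak i}
\newcommand{\fn}{\mathfrak n}
\newcommand{\X}{\mathcal X}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{The finite groups which can have finite centralizer in a non-linear simple locally finite group}
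\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite groups which occur with finite centralizer in a non-linear simple locally finite group are characterized by a condition on their modular representations, and the ambient group is shown to be of $p$-type. This decides a question of Hartley for each finite group.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A subgroup which contains its own centralizer is called {\it self-centralizing}. Delizia, Jezernik, Moravec, Nicotera and Parker \cite{DJMNP} classified the locally finite groups in which all non-cyclic subgroups have this property; the infinite ones are metabelian. Much less is known when just one finite subgroup is self-centralizing or, equivalently, when some finite subgroup $F$ has a finite centralizer (consider $FC_G(F)$).

The basic case is that of a simple locally finite group $G$. Hartley and Kuzucuo\u glu \cite{HK} proved that if $G$ is infinite, then so is the centralizer of each element. For linear $G$ this does not extend to finite subgroups, because of the minimal condition on centralizers. Hartley \cite{Har} asked whether it extends when $G$ is non-linear; see also the survey \cite{Kuz}. Nilpotent subgroups were studied by Belyaev and Hartley \cite{BH}, and Ersoy and Kuzucuo\u glu \cite{EK} gave a positive answer for subgroups which are semisimple with respect to a Kegel cover. For the related problem of how close to soluble the centralizers of elements can be, see Meierfrankenfeld \cite{Mei07} and Mongo \cite{Mon}.

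Here we determine exactly the finite groups $F$ for which Hartley's question has a positive answer. By Theorem~\ref{main}, $F$ can have a finite centralizer if and only if, for some prime $p$, it has two faithful projective representations in characteristic $p$ with the same annihilator, and with no non-zero homomorphism from one to the other. Moreover $G$ is then of $p$-type. Consequently the answer is positive for every $F$ when $G$ is of alternating type, and for every $G$ when, for instance, $F$ is dihedral or has cyclic Sylow subgroups. It is negative for $F=\Alt(n)$ with $n\ge4$, and $12$ is the least order for which it is negative. The main work is the necessity of the condition, which occupies Sections~\ref{s:nonreg}--\ref{s:root} and depends on the classification of the finite simple groups.

Several ideas have earlier sources. Cocycles were used to cut down centralizers in \cite{BeH} and \cite{Mei07}. Lemma~\ref{l:structure} recovers, under our hypothesis, the structure of groups of $p$-type found in \cite{Mei95}. Lemma~\ref{l:alt} and the last step of Lemma~\ref{l:width} use devices which appear in \cite[Section 3]{Mon}. The passage to an enveloping algebra with involution in Section~\ref{s:root} is modelled on the theory of diagonal Lie algebras \cite{BBZ}.

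Our notation for finite groups is that of \cite{Asc}. We use the Schreier conjecture in the form that a perfect group of automorphisms of a finite quasisimple group is inner. A group is {\it finitary} if it has a faithful linear representation in which each $g-1$ has finite rank. A {\it Kegel cover} of $G$ is a family of pairs $(H,M)$, with $H\le G$ finite and $M$ maximal normal in $H$, such that each finite subgroup of $G$ lies in some $H$ and meets the corresponding $M$ trivially. A non-finitary simple locally finite group is {\it of $p$-type} if each Kegel cover has a factor $H/M$ which is a classical group of characteristic $p$. The dual of a vector space $V$ is written $V^\vee$.

\section{Orthogonal pairs}

An {\it orthogonal pair in characteristic $p$} for a finite group $F$ consists of a central extension $\tilde F$ of $F$ by a cyclic $p'$-group $Z$, together with two non-zero finite-dimensional $\overline\F_p\tilde F$-modules $S$ and $T$, such that
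\begin{enumerate}
\item[(O1)] $S$ and $T$ have the same annihilator in $\overline\F_p\tilde F$;
\item[(O2)] the elements of $\tilde F$ acting on $S$ as scalars are exactly those of $Z$;
\item[(O3)] $\Hom_{\tilde F}(T,S)=0$.
\end{enumerate}
By Maschke's Theorem, $p$ must divide $|F|$. We can now state the classification.

\begin{theorem}\label{main}
Let $F$ be a finite group.
\begin{enumerate}
\item[$(1)$] If $F$ is a subgroup of a non-linear simple locally finite group $G$ and $C_G(F)$ is finite, then, for some prime $p$, the group $G$ is of $p$-type and $F$ has an orthogonal pair in characteristic $p$.
\item[$(2)$] If $F$ has an orthogonal pair, then $F$ is a subgroup with finite centralizer in some countable non-linear simple locally finite group.
\end{enumerate}
\end{theorem}

Part (2) is proved in Section~\ref{s:construction} and part (1) at the end of Section~\ref{s:root}. The existence of an orthogonal pair is a property of the algebra through which $\tilde F$ acts, as the next lemma shows.

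\begin{lemma}\label{l:equiv}
For a finite-dimensional algebra $B$ over a field the following are equivalent:
\begin{enumerate}
\item[(a)] $\Hom_B(T,S)=0$ for some faithful finite-dimensional modules $S$ and $T$;
\item[(b)] $\Hom_B(B^\vee,B)=0$;
\item[(c)] if $z=\sum b_i\otimes c_i\in B\otimes B$ satisfies $\sum bb_i\otimes c_i=\sum b_i\otimes c_ib$ for all $b\in B$, then $z=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The modules $B$ and $B^\vee$ are faithful. If $S$ and $T$ are faithful, then $B$ embeds in a power of $S$ and $B^\vee$ is a quotient of a power of $T$. So (a) and (b) are equivalent. The map $\lambda\mapsto\sum\lambda(c_i)b_i$ is $B$-linear exactly when $z$ satisfies the condition in (c).
\end{proof}

\section{Groups constructed from an orthogonal pair}\label{s:construction}

\begin{lemma}\label{l:step}
Let $B\le A$ be finite algebras over a finite field $k$, with the same identity, such that $\Hom_B(A^\vee,A)=0$. There are faithful $A$-modules $S$ and $T$, and an embedding of $A$ in an algebra
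\[
A'=\begin{pmatrix}\End_k(S)&\Hom_k(T,S)^r\\0&\End_k(T)\end{pmatrix}
\]
whose diagonal entries are the actions of $A$, such that
\begin{enumerate}
\item[(i)] $S$ and $T$ have dimension at least $3\dim A$, and each unit of $A$ has determinant $1$ on both;
\item[(ii)] $\Hom_B(A'^\vee,A')=0$;
\item[(iii)] $C_{A'}(B)=C_A(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose exact sequences $0\to M\to P\to A^\vee\to0$ and $0\to A\to E\to N\to0$ with $P=A^a$ and $E=(A^\vee)^b$. Set
\[
S=(A\oplus M)^n,\qquad T=(A^\vee\oplus N)^n,\qquad n=3|k^\times|.
\]
Then (i) holds. Call an $A$-module {\it low} if it embeds in a power of $A$, and {\it high} if it is a quotient of a power of $A^\vee$. Thus $S$ is low and $T$ is high. By hypothesis, every $B$-homomorphism from a high module to a low module is zero.

Since $A$ is projective, the kernel of $P^b\to E\to N$ is isomorphic to $A\oplus M^b$. Dually, the cokernel of $M\to P\to E^a$ is isomorphic to $A^\vee\oplus N^a$. Hence there are exact sequences
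\begin{equation}\label{e:seq}
0\to S_1\to P_1\to T\to0,\qquad 0\to S\to E_1\to T_1\to0,
\end{equation}
where $P_1$ is low, $E_1$ is high, and $S_1$ and $T_1$ are direct summands of powers of $S$ and $T$ respectively.

Let $\delta_1,\dots,\delta_r$ be a basis of the space of derivations $A\to\Hom_k(T,S)$, and use these maps as the upper right entry of the embedding $A\to A'$. They make $X=S^r\oplus T$ and $Y=S\oplus T^r$ into $A$-modules. As a left $A$-module, $A'$ is a sum of copies of $S$ and $X$, while $A'^\vee$ is a sum of copies of $T$ and $Y$. The extensions \eqref{e:seq} are described by linear combinations of the $\delta_i$. So there are $A$-homomorphisms $X\to P_1$ and $E_1\to Y$ inducing the identity on $T$ and on $S$ respectively.

A $B$-homomorphism from a high module to $X$ becomes zero in $P_1$. Its image therefore lies in $S^r$, and it is zero. Consequently a $B$-homomorphism from $Y$ to $S\oplus X$ vanishes on the image of $E_1$. It then factors through the high module $T^r$, and it is zero as well. This proves (ii).

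Suppose that $x\in A'$, with entries $s$, $(w_i)$ and $t$, centralizes $B$. Then $s$ and $t$ are $B$-linear, and $s\delta_i(b)-\delta_i(b)t=bw_i-w_ib$ for $b\in B$. Thus $s\delta-\delta t$ is inner on $B$ for every derivation $\delta$. Let $\psi\in\End_A(S)$ and $u=s\psi-\psi s$. Comparing the conditions for $\delta$ and $\psi\delta$, we see that $u\delta$ is inner on $B$ for every $\delta$. So $u$ extends to a $B$-homomorphism $E_1\to S$, and $u=0$.

Hence $s$ commutes with $\End_A(S)$. As $A$ is a direct summand of $S$, it follows that $s$ is the action of some $a\in A$, and $a\in C_A(B)$. Replacing $x$ by $x-a$, we may assume that $s=0$. Now $\delta t$ is inner on $B$ for every $\delta$, so $t$ lifts to a $B$-homomorphism $T\to P_1$. Therefore $t=0$, and finally $w_i\in\Hom_B(T,S)=0$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}\,(2)$]
The algebra through which $\overline\F_p\tilde F$ acts on $S$ is obtained by extension of scalars from an algebra $B$ over a finite field $k$, where $B$ is spanned by $\tilde F$ and $Z$ maps into $k^\times$. By Lemma~\ref{l:equiv}, $\Hom_B(B^\vee,B)=0$. Put $A_0=B$ and $A_{j+1}=A_j'$, and let
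\[
G=\Big(\bigcup_jA_j^\times\Big)\Big/k^\times .
\]
This is a countable locally finite group, and it contains $F$ by (O2).

Let $g\in A_j^\times$ be non-scalar, and let $S$ and $T$ now denote the modules used to construct $A_{j+1}$. Then $g$ is non-scalar on both. Let $\Gamma$ be the group of elements of $A_{j+1}$ whose two diagonal entries have determinant $1$. The normal closure of $g$ in $\Gamma$ maps onto $\SL(S)\times\SL(T)$. Taking commutators shows that it also contains the kernel $\Hom_k(T,S)^r$ of this map. It is therefore $\Gamma$, which contains $A_j^\times$. Since $j$ can be taken arbitrarily large, $G$ is simple. It contains special linear groups of unbounded degree modulo scalars, so it is not linear.

If $x$ represents an element of $C_G(F)$, then $x^{-1}fx=\chi(f)f$ for all $f\in\tilde F$, where $\chi\in\Hom(F,k^\times)$. By Lemma~\ref{l:step}\,(iii), the elements $x$ with $\chi=1$ lie in the finite algebra $Z(B)$. Hence $C_G(F)$ is finite.
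\end{proof}

\section{Groups without the regular orbit property}\label{s:nonreg}

In Sections~\ref{s:nonreg}--\ref{s:root}, $G$ is a non-finitary simple locally finite group. Each finite subset of $G$ lies in a finite perfect subgroup. The {\it support} of a projective transformation of a finite-dimensional space is the least rank of $x-\lambda$, where $x$ is a linear representative and $\lambda$ runs through the algebraic closure of the field.

\begin{lemma}\label{l:large}
Let $X\le G$ be finite and let $d$ be an integer. There is a finite subgroup $Y\ge X$ such that
\begin{enumerate}
\item[(i)] if $Y\le H\le G$, then each normal subgroup of $H$ either contains $X$ or meets $X$ trivially;
\item[(ii)] each non-trivial element of $X$ has support greater than $d$ in every faithful projective representation of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose $Y$ so that $X\le\langle x^Y\rangle$ whenever $1\ne x\in X$. Part (ii) is the usual ultraproduct argument (see \cite{Hall}). If it fails, then $G$ has a faithful projective representation in which some $x\ne1$ differs from a scalar by a map of finite rank. By simplicity every element does so, and $G$ is finitary.
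\end{proof}

We write $X\ll Y$ if $X$ is a non-trivial finite perfect subgroup and $Y$ satisfies Lemma~\ref{l:large} for an integer $d$ which is sufficiently large in terms of $|X|$. How large will be clear from the finitely many estimates below. In particular, we take $d$ so large that a finite simple group containing $Y$ must be alternating or classical. Note that a non-trivial element of $X$ moves more than $d$ points in each faithful permutation representation of $Y$.

We constantly use (i) in the following form. If $1\ne F_0\le X\ll Y$, then in any action of $Y$ the group $X$ is faithful or trivial according as $F_0$ acts non-trivially or trivially.

\begin{lemma}\label{l:singular}
Let $X\ll Y\le\PGL(U)$, where $U$ is a finite vector space. Suppose that $X$ is induced by isometries of a zero, alternating, hermitian or quadratic form. Then $X$ leaves invariant a totally singular subspace $S$, with $\dim S\le|X|$, such that $X$ embeds in $\PGL(S)$.
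\end{lemma}

\begin{proof}
Let $q$ be the order of the field. The orbit of $v\in U$ spans a totally singular subspace provided that $v$ satisfies at most $2|X|$ homogeneous quadratic equations over the field or its subfield of index $2$. By Warning's Theorem \cite[Theorem 6.11]{LN}, the proportion of solutions is at least $q^{-4|X|}$. The proportion of eigenvectors of non-trivial elements of $X$ is at most $|X|^2q^{-d}$. Take $S$ to be spanned by the orbit of a solution which is not such an eigenvector.
\end{proof}

For a non-degenerate form put $U_0=S^\perp/S$, and for the zero form put $U_0=U/S$. Passing from $U$ to $U_0$ lowers supports by at most $2|X|$. So $X$ embeds in $\PGL(U_0)$, and the construction can be repeated $|X|$ times.

We say that $G$ has the {\it regular orbit property} if each finite subgroup $X$ lies in a finite subgroup $Y$ such that $X$ has a regular orbit in every faithful permutation representation of $Y$. An {\it alternating pair} $(H,\Omega)$ consists of a finite subgroup $H\le G$ and a set $\Omega$, with $|\Omega|\ge7$, on which $H$ induces $\Alt(\Omega)$. A family of alternating pairs is a {\it cover} if every finite subgroup of $G$ acts faithfully in one of them.

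\begin{lemma}\label{l:alt}
Let $1\ne F_0\le\Alt(\Lambda)$ and let $\ell>|F_0|$ be a prime. If $F_0$ has more than $\ell$ regular orbits on $\Lambda$, then it has a regular orbit in every non-trivial action of $\Alt(\Lambda)$.
\end{lemma}

\begin{proof}
Using $\ell$ regular orbits, choose disjoint $\ell$-cycles $c_f$ ($f\in F_0$) which $F_0$ permutes regularly. They generate an elementary abelian group $E$. In the given action there is a point $\omega$ and a character $\chi\ne1$ of $E$ which is trivial on $E_\omega$. The normalizer of $E$ induces all monomial automorphisms of $E$. So we may assume that $\chi(c_1)=\zeta\ne1$ and that $\chi(c_f)\in\{1,\zeta^{-1}\}$ for $f\ne1$. Then no $f\ne1$ fixes $\chi$.

If $f\ne1$ fixes a point of $\omega E$, then it normalizes $E_\omega$ and acts non-trivially on $E/E_\omega$. It therefore fixes at most $1/\ell$ of the points of $\omega E$. Hence some point of $\omega E$ has trivial stabilizer in $F_0$.
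\end{proof}

\begin{lemma}\label{l:cover}
If $G$ does not have the regular orbit property, then there is a cover in whose pairs some finite subgroup $F_0$ has a bounded number of regular orbits.
\end{lemma}

\begin{proof}
There is a non-trivial perfect $F_0$ such that each finite overgroup of $F_0$ has a faithful permutation representation with no regular $F_0$-orbit. Let $F_0\ll X\ll X_1\ll X_2\ll X_3\ll H$, and take such a representation of $H$.

In an orbit on which $F_0$ acts non-trivially, choose a maximal chain of block systems. For two consecutive systems, $F_0$ acts trivially on the coarser and non-trivially on the finer. Then $X_3$ fixes each coarse block. The stabilizer of a suitable coarse block induces a primitive group $P$ on the set $\Omega$ of fine blocks inside it, with $F_0$ acting non-trivially. So $X_2$ embeds in $P$. As $F_0$ has no regular orbit on $\Omega$, some $1\ne f\in F_0$ fixes at least $1/|F_0|$ of the points. Let $N$ be the socle of $P$, and let $d$ be the integer belonging to $F_0\ll X$.

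If $N$ is abelian, then $X_1$ acts projectively faithfully on $N$, and $f$ fixes at most $2^{-d}$ of the points. So $N=L_1\times\dots\times L_r$ with each $L_i$ non-abelian simple. By the O'Nan--Scott Theorem \cite{LPS}, the point stabilizers in $N$ are either
\begin{enumerate}
\item[(a)] products of proper subgroups of the $L_i$; or
\item[(b)] products of full diagonal subgroups, taken over the parts of a partition of the factors into sets of size at least $2$.
\end{enumerate}

Suppose that $F_0$ moves some factor. Then $f$ moves more than $d$ factors, so some set $\mathcal I$ of at least $d/3$ factors is disjoint from its image under $f$. Let $\omega$ be fixed by $f$, and let $t=(t_i)$ be a random element of $\prod_{i\in\mathcal I}L_i$. The point $\omega t$ is fixed by $f$ exactly when $tft^{-1}f^{-1}\in N_\omega$. The coordinates of this commutator are the $t_i$, the images of the $t_i^{-1}$ under fixed isomorphisms, and identity elements.

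In case (a) the probability is at most $2^{-|\mathcal I|}$. In case (b), order each part cyclically, and for $i\in\mathcal I$ consider the relation between coordinate $i$ and its successor. This relation involves $t_i$ and at most one other variable. It holds with probability at most $3/4$, since an automorphism inverts at most $3/4$ of a non-abelian group. Each variable occurs in at most three relations, so at least $|\mathcal I|/5$ of the relations are independent. In both cases $f$ fixes at most $(3/4)^{d/15}$ of each orbit of $\prod_{i\in\mathcal I}L_i$, a contradiction.

Thus $X_1$ normalizes all the factors, and $X_1\le N$. Choose $i$ such that $F_0$ projects non-trivially to $L_i$. Then $X$ embeds in $L_i$, and the $L_i$-class of $f$ has more than $d$ elements. In case (b) this implies that $f$ fixes at most $1/d$ of the points. So (a) holds, and $L_i$ has a non-trivial transitive action, of degree greater than $d$, with no regular $F_0$-orbit.

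In a simple classical group over $\F_q$, an element $g$ of support at least $d$ satisfies $|\chi(g)|/\chi(1)<q^{-\sqrt d/481}$ for all irreducible characters $\chi\ne1$ \cite[Theorem 1.2.1]{LST}. Applied to the permutation character, this shows that $L_i$ is not classical. Hence $L_i=\Alt(\Lambda)$, and Lemma~\ref{l:alt} bounds the number of regular $F_0$-orbits on $\Lambda$ in terms of $|F_0|$. The preimage of $N$, together with $\Lambda$, is an alternating pair in which $X$ is faithful.
\end{proof}

We need the following result of Delcroix and Meierfrankenfeld \cite[Theorems 1.2 and 3.4]{DM}. A group $G$ satisfying the conclusion of Lemma~\ref{l:cover} has a {\it block-diagonal} cover $\mathcal B$. This means that if $(H,\Omega)$ and $(L,\Lambda)$ are in $\mathcal B$, and $H\le L$ is faithful on $\Lambda$, then each $H$-orbit $\Sigma\subseteq\Lambda$ either satisfies $C_H(\Sigma)\not\le C_H(\Omega)$, or has an $H$-map onto $\Omega$ whose fibres $\Sigma_\omega$ satisfy $H_\omega=C_H(\Sigma_\omega)C_H(\Omega)$. In the second case we say that the points of $\Sigma_\omega$ lie {\it over} $\omega$.

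\begin{proposition}\label{p:nonreg}
If $G$ does not have the regular orbit property, then $C_G(F)$ is infinite for every finite subgroup $F$.
\end{proposition}

\begin{proof}
Let $(H,\Omega)$ and $(L,\Lambda)$ be as above, and let $\Delta\subseteq\Omega$ with $|\Delta|\ge5$. Let $K_\Delta$ be the smallest normal subgroup of $C_H(\Omega\setminus\Delta)$ which induces $\Alt(\Delta)$. It exists because the commutator of two such subgroups is another. By minimality, $K_\Delta$ lies in $C_H(\Sigma)$ for each orbit of the first kind, and in $C_H(\Sigma_\omega)$ for each $\omega\notin\Delta$. So $K_\Delta$ moves only points over $\Delta$. By Lemma~\ref{l:large}, the number of points over a given $\omega$ is therefore unbounded as $(L,\Lambda)$ varies.

Choose $(H,\Omega)\in\mathcal B$ with $F\le H$, and $\omega\in\Omega$, so that $F_\omega$ has least possible order. Then each point over $\omega$ has stabilizer $F_\omega$ in $F$. Let $n\ge5$. After replacing $(H,\Omega)$ by a later pair, we find a set $\Delta\subseteq\Omega$ of $n$ points with stabilizer $F_\omega$, lying in distinct $F$-orbits.

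In a still later pair, $F_\omega$ fixes every point over $\Delta$, so it centralizes $K_\Delta$. The conjugates of $K_\Delta$ under a transversal to $F_\omega$ in $F$ move disjoint sets of points. Their diagonal is a copy of $K_\Delta$ in $C_G(F)$. Hence $|C_G(F)|\ge n!/2$ for all $n$.
\end{proof}

\section{Groups with the regular orbit property}\label{s:reg}

From now on $G$ has the regular orbit property and $F$ is a finite subgroup with $C_G(F)$ finite. We add to the meaning of $X\ll Y$ that $X$ has at least five regular orbits in each faithful permutation representation of $Y$. As $Z(G)=1$, we can fix a finite perfect subgroup $F_1\ge F$ with $C_G(F_1)=1$. Put $\sigma=\sum_{f\in F_1}f$.

\begin{lemma}\label{l:local}
Let $F_1\le X\ll Y$, and let $Y$ be embedded in a finite simple group $L$. Let $\ell\in\{3,5\}$ if $L$ is alternating, and let $\ell$ be the characteristic if $L$ is classical. Then $X$ normalizes an $\ell$-subgroup of $L$ which $F_1$ does not centralize.
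\end{lemma}

\begin{proof}
In the first case use $\ell$-cycles on $\ell$ regular orbits of $X$, as in Lemma~\ref{l:alt}. In the second, $X$ lies in a proper parabolic subgroup $P$ by Lemma~\ref{l:singular}, and $O_\ell(P)$ contains its centralizer.
\end{proof}

\begin{lemma}\label{l:module}
There is a faithful $G$-module $V$, over an algebraically closed field $k$, such that $\sigma V=0$.
\end{lemma}

\begin{proof}
Let $F_1\le X\ll X_1\ll X_2\ll X_3\ll H$, and let $N$ be a minimal normal subgroup of $H$. If $N$ is abelian, put $V_X=N$.

Otherwise $F_1$ normalizes each simple factor of $N$, for if not it would have a regular orbit on the factors and $C_N(F_1)\ne1$. So $X_3$ induces inner automorphisms on a factor $L$, and $X_2$ embeds in $L$. By Lemma~\ref{l:local}, $X_1$ normalizes a non-trivial elementary abelian subgroup $V_X$ of $L$.

In either case $C_{V_X}(F_1)=1$. Hence $\sigma V_X=0$ and $X$ is faithful on $V_X$. Take an ultraproduct of the $V_X$ and extend scalars.
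\end{proof}

Let $p\ge0$ be the characteristic of $k$, with the convention that $O_0(H)=1$.

\begin{lemma}\label{l:ell}
There is a finite perfect subgroup $X_0\ge F_1$ with the following property. Let $W$ be a finite-dimensional $kX_0$-module with $\sigma W=0$. If $X_0$ normalizes a finite $\ell$-subgroup $E$ of $\GL(W)$, where $\ell\ne p$, then $F_1$ centralizes $E$.
\end{lemma}

\begin{proof}
Take $F_1\ll X_1\ll X_2\ll X_3\ll X_4\ll X_0$. Suppose first that $E$ is abelian, and assume only that $X_2$ normalizes it. If $F_1$ does not centralize $E$, then $X_1$ permutes the weights of $E$ on $W$ faithfully. So $F_1$ has a regular orbit on them, and $\sigma W\ne0$. This settles the abelian case.

In general let $E$ be a minimal counterexample. The perfect group $K=\langle F_1^{X_0}\rangle$ contains $X_4$. It centralizes $\Phi(E)$, and $E=[E,K]$. By the Three Subgroups Lemma, $\Phi(E)$ is central in $EK$. Restricting $EK$ to a suitable weight space of $\Phi(E)$, we may assume that $\Phi(E)$ consists of scalars.

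Commutation now gives a $K$-invariant alternating form on $E/\Phi(E)$, and $X_3$ acts projectively faithfully on this space. The preimage of the subspace given by Lemma~\ref{l:singular} is an abelian group which is normalized by $X_2$ and not centralized by $F_1$. This contradicts the first case.
\end{proof}

\begin{lemma}\label{l:structure}
We have $p>0$, and $G$ is of $p$-type. Each sufficiently large finite perfect subgroup $X$ lies in a finite perfect subgroup $H$ such that
\begin{enumerate}
\item[(i)] $H/O_p(H)$ is a central product of quasisimple classical groups of characteristic $p$, and $X$ embeds in each simple quotient of $H$;
\item[(ii)] $O_p(H)$ has an $H$-invariant section $\Hom(U_0,S)$, where $U_0$ and $S$ are the natural modules of two of these classical groups.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_0\ll X\ll X_1\ll X_2\ll H_0$. The group $\bar H=H_0/O_p(H_0)$ acts faithfully on a sum of composition factors of $V$, and $\sigma$ annihilates this sum. By Lemma~\ref{l:ell}, $F_1$ centralizes the Fitting subgroup of $\bar H$, and hence so does $X_2$.

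If $F_1$ moves a component of $\bar H$, then $X_0$ has a regular orbit on the components. The $X_0$-conjugates of a non-central $\ell$-element ($\ell\ne p$) in a component from this orbit generate an abelian group, contrary to Lemma~\ref{l:ell}. So $X_2$ normalizes each component and induces inner automorphisms on it. As $F^*(\bar H)$ contains its centralizer and $X_2$ is perfect, $X_2$ lies in the product of the components.

Let $\bar H_1$ be the product of those components which $F_1$ does not centralize. Then $X_1\le\bar H_1$, and $X_1$ embeds in each simple quotient of $\bar H_1$. By Lemmas~\ref{l:local} and \ref{l:ell}, these components are classical of characteristic $p$. In particular $p>0$. Moreover, every simple quotient of $H_0$ in which $F_1$ has non-trivial image is one of these classical groups. Since $H_0$ can be any sufficiently large finite subgroup, $G$ is of $p$-type.

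Apply Lemma~\ref{l:singular} to $X$ and the natural module of one component of $\bar H_1$, obtaining $S$ and $U_0$. Let $H$ be the last term of the derived series of the preimage in $H_0$ of the stabilizer of $S$ in $\bar H_1$. This group has the required properties.
\end{proof}

Let $H$ be as in Lemma~\ref{l:structure}. By taking $X$ large, we may assume that the classical groups have ranks as large as we please. Let $\hat H$ be the universal central extension of $H$. Then $\hat H/O_p(\hat H)=\prod_cL_c$, where each $L_c$ is a simply connected classical group. Let $U_c$ be its natural module, and let $\mathbf L_c$ be the corresponding algebraic group over $k$.

Fix $\ell\in\{5,7\}$ with $\ell\ne p$, and put $m=6|F_1|^2$. Each $L_c$ has a naturally embedded subgroup $\SL(W_c)$, where $W_c$ is a totally singular subspace of $U_c$ of dimension $m(\ell-1)+1$. Write $W_c$ as the sum of a line and $m$ {\it blocks} of dimension $\ell-1$. Let $t_{c,i}$ act on the $i$-th block as the companion matrix of $1+x+\dots+x^{\ell-1}$, and trivially on the other summands. Lift the elements $(t_{c,i})_c$ to generators $t_1,\dots,t_m$ of an elementary abelian $\ell$-subgroup $D$ of $\hat H$. We call $D$ a {\it frame}. By coprime action, its normalizer permutes the $t_i$ arbitrarily and inverts them independently.

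The {\it length} of a character $\chi$ of $D$ is the number of $i$ with $\chi(t_i)\ne1$. The {\it depth} of a $k\hat H$-module is the greatest length of a character of $D$ occurring in it. Depth at most $1$ means that $(t_i-1)(t_j-1)$ acts as zero whenever $i\ne j$.

An irreducible $k\hat H$-module $W$ is the restriction of an irreducible module for $\prod\mathbf L_c$ with restricted highest weight \cite{Ste}. We write weights in the usual coordinates $\ve_a$. Call a root {\it plain} if it is $\ve_a-\ve_b$ in type $A$, or $\pm\ve_a\pm\ve_b$ with $a\ne b$ in the other types. Two plain roots are {\it disjoint} if they have no coordinate in common; this includes roots of different factors. The Weyl group is transitive on tuples of disjoint plain roots in prescribed factors, as long as some coordinate of each factor is left over. The {\it width} of $W$ is the largest $s$ for which some weight of $W$ is non-orthogonal to each of $s$ disjoint plain roots.

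\begin{lemma}\label{l:width}
Let $W$ be an irreducible $k\hat H$-module.
\begin{enumerate}
\item[(i)] The depth of $W$ is at most its width.
\item[(ii)] If $W$ has depth at most $1$, then it is trivial or is a natural module for one $L_c$, up to duality and field automorphisms.
\item[(iii)] If $W$ is a composition factor of $V$, then its width is less than $|F_1|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements $t_{c,i}$ are non-central elements of special linear subgroups $\mathbf K_{c,i}$ of $\mathbf L_c$, generated by plain root subgroups on disjoint sets of coordinates. A weight which is non-trivial on $t_i$ is non-orthogonal to a root of some $\mathbf K_{c,i}$. This gives (i).

Suppose that the width is at least $2$, and move two of the roots into groups $\mathbf K_{c,1}$ and $\mathbf K_{c',2}$. Then $W$ has a composition factor for $\prod_c\mathbf K_{c,1}\times\prod_c\mathbf K_{c,2}$ which is the tensor product of two non-trivial irreducible modules. The elements $t_1$ and $t_2$ act non-trivially on the respective tensor factors, so the depth is at least $2$.

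In (ii) the width is therefore at most $1$. So at most one $\mathbf L_c$ acts non-trivially. In each weight, all coordinates but one are equal, and outside type $A$ they are zero. Up to duality the highest weight is thus $n\ve_1$. If $n\ne0$ and $p^e$ is the $p$-part of $n$, then $(n-p^e)\ve_1+p^e\ve_2$ is a weight. Hence $n=p^e$, which proves (ii).

For (iii), suppose that the width is at least $|F_1|$, and choose disjoint plain roots $\alpha_f$ ($f\in F_1$) as in its definition. Repeated use of Lemma~\ref{l:singular} gives an $F_1$-invariant flag of totally singular subspaces in each $U_c$, with layers indexed by $F_1$, such that $F_1$ is projectively faithful on each layer. The flags define a parabolic subgroup of $\prod\mathbf L_c$. Move each $\alpha_f$ into the special linear group of the layer with index $f$.

Some composition factor of $W$ for this parabolic subgroup is then a tensor product $W_0\otimes\bigotimes_fW_f$, where $W_f$ is a non-trivial irreducible module for that special linear group. For $f\ne1$, the element $f$ is not scalar on $W_f$. So there are $v_f\in W_f$ and $\lambda_f\in W_f^\vee$ with $\lambda_f(v_f)=1$ and $\lambda_f(fv_f)=0$. On the remaining factors choose any vector and functional with pairing $1$. The tensor products $v$ and $\lambda$ satisfy $\lambda(\sigma v)=1$, contrary to $\sigma V=0$.
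\end{proof}

\begin{proposition}\label{p:natural}
There is a perfect central extension $\tilde G$ of $G$, by a locally cyclic $p'$-group, with a faithful module $U$ of characteristic $p$ such that the following holds. For a cofinal set of subgroups $X$, there is a subgroup $H$ as in Lemma~$\ref{l:structure}$ whose frame satisfies $(t_i-1)(t_j-1)U=0$ for all $i\ne j$.
\end{proposition}

\begin{proof}
Choose a subgroup $H(X)$ for each large $X$, and consider the greatest width of a composition factor of $V$ for $H(X)$. This number is positive and less than $|F_1|$, so it takes a constant value $s$ on a cofinal set $\mathfrak X$.

Let $X'\in\mathfrak X$. Choose a composition factor $W$ of $V$ for $H(X')$ of width $s$, with roots $\alpha_1,\dots,\alpha_s$. Let $U_i$ be the natural module of the factor containing $\alpha_i$, with scalars extended to $k$. Put $U(X')=U_1$. Suppose that $X\in\mathfrak X$ and $H=H(X)\le X'$. Then $\hat H$ acts on each $U_i$, with some depth $d_i\ge1$. We claim that every $d_i$ is $1$.

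As $\ell$ is odd, the frame $D$ of $H$ maps into a maximal torus of the algebraic group belonging to $H(X')$. The commuting subgroups $\SL_2$ of the roots $\alpha_i$ have a composition factor in $W$ which is non-trivial for each of them. So two weights of $W$ differ by $\sum p^{e_i}\alpha_i$ for suitable $e_i\ge0$. Similarly, for each $i$, two weights differ by $p^{e_i}\alpha_i$. The $\alpha_i$ may be replaced here by any disjoint plain roots in the same factors. On the other hand, $W$ has depth at most $s$ for $\hat H$, by Lemma~\ref{l:width}\,(i). Hence all these differences restrict to characters of $D$ of length at most $2s$.

Suppose that a character $\chi$ of $D$ of length at least $2s+2$ occurs in $U_i$. Inverting $2s+1$ of its non-trivial values gives a character $\chi'\ne\chi^{\pm1}$ which also occurs in $U_i$. Then $\chi/\chi'$ is the restriction of a plain root and has length $2s+1$, a contradiction. So $d_i\le2s+1$.

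Since $m\ge2s(2s+1)$, we can now choose two characters $\chi_i$ and $\chi_i'$ of length $d_i$ in each $U_i$, in such a way that each $t_j$ is non-trivial in at most one of these $2s$ characters. The quotients $\chi_i/\chi_i'$ are restrictions of disjoint plain roots. Therefore $2\sum d_i\le2s$, and the claim follows.

Let $U$ be an ultraproduct of the modules $U(X')$, with respect to an ultrafilter on $\mathfrak X$ which contains all final segments. The groups $\hat H(X)$ act compatibly on $U$. Take $\tilde G$ to be the union of their images.
\end{proof}

\section{Root elements}\label{s:root}

We keep the hypotheses of Section~\ref{s:reg}. The aim is to turn an element $z$ as in Lemma~\ref{l:equiv}\,(c) into a non-trivial element of $O_p(H)$ which centralizes $F$.

Let $*$ be the involution of $\F_p\tilde G$ which inverts group elements. The augmentation ideal is idempotent, and it is generated as an ideal by $g-1$ for any non-central $g\in\tilde G$. By Zorn's Lemma, there is a $*$-invariant ideal which contains the annihilator of $U\oplus U^\vee$ and is maximal subject to not containing the augmentation ideal. Let $A$ be the quotient algebra, and let $I$ be the image of the augmentation ideal.

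If $I_1$ is a non-zero ideal of $A$ properly contained in $I$, then $I=I_1\oplus I_1^*$, and $I_1$ is minimal. If there is no such ideal, put $I_1=I$. In both cases $I_1$ is an idempotent minimal ideal, so it is a simple ring. Its centroid $k_0$ is a field. This field is algebraic over $\F_p$, because $I_1$ is locally finite. An element of $\tilde G$ acts on $I_1$ as a member of $k_0$ if and only if it is central in $\tilde G$. We replace $\tilde G$ by its image in $A$.

Let $X$ and $H$ be as in Proposition~\ref{p:natural}, and let $\tilde H$ be the image of $\hat H$ in $A$. Write $\fa$ for the $\F_p$-span of $\tilde H$, $J$ for the radical of $\fa$, and $\fii$ for the span of $\tilde H-1$. Then $Q=O_p(\tilde H)=\tilde H\cap(1+J)$. By Lemma~\ref{l:width}\,(ii), each simple module of $k\otimes\fa$ is trivial or natural. Put
\[
e_i=1-\ell^{-1}(1+t_i+\dots+t_i^{\ell-1})\quad(1\le i\le m),\qquad e_0=1-e_1-\dots-e_m .
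\]
These are orthogonal idempotents fixed by $*$. For $i\ge1$ we have $\fii=\fa e_i\fa$, since $t_i$ normally generates $\tilde H$. Moreover, $e_i$ has rank at most $2(\ell-1)$ on each simple module of $k\otimes\fa$.

Let $\Gamma$ be a cyclically ordered set of $\ell$ non-zero indices. The corresponding permutation of the blocks lifts to an $\ell$-element $w\in N_{\tilde H}(D)$, which permutes the $e_i$ ($i\in\Gamma$) cyclically. For $u\notin\Gamma$, including $u=0$, the element $w$ acts unipotently on $e_u\fa$. So it acts trivially there, that is, $we_u=e_uw=e_u$. We call $w$ a {\it cycle} on $\Gamma$.

\begin{lemma}\label{l:corner}
For $1\le v\le m$, let $H_v=\{h\in\tilde H\mid he_v=e_vh=e_v\}$. Then $H_v(1-e_v)$ spans $(1-e_v)\fa(1-e_v)$.
\end{lemma}

\begin{proof}
We first show that any three of the subgroups $H_j$ generate $\tilde H$. In each $L_c$, take the classical subgroup on the complement of the $j$-th block and its dual block. Let $R_j$ be $O^p$ of the preimage in $C_{\tilde H}(t_j)$ of the product of these subgroups. It acts unipotently on $e_j\fa$, so $R_j\le H_j$. It contains $t_i$ for all $i\ne j$, and it is normalized by $C_Q(t_j)$.

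Let $R$ be generated by three of the $R_j$. Then $RQ=\tilde H$, since each root subgroup of $L_c$ involves at most two blocks. The group $Q$ is filtered by sections of $\fa=\bigoplus e_u\fa e_{u'}$. So each $D$-composition factor of $Q$ is centralized by one of the three elements $t_j$, and $Q$ is generated by the three subgroups $C_Q(t_j)$. Also
\[
C_Q(t_j)=[C_Q(t_j),D]\,C_Q(D)\le R_jC_Q(D).
\]
Hence $\tilde H=RC_Q(D)$, and $R$ is normal in $\tilde H$. As $\tilde H$ is perfect, $R=\tilde H$.

Let $\fa_v$ be the span of $H_v(1-e_v)$. It is an algebra with identity $1-e_v$, and it contains $e_u$ for all $u\ne v$. Choose a cycle $w$ on a set $\Gamma\ni v$, and let $we_{v'}w^{-1}=e_v$. Put $x=we_{v'}$, so that $xx^*=e_v$ and $x^*x=e_{v'}$. Then
\[
\fb=\fa_v+x\fa_v+\fa_vx^*+x\fa_vx^*
\]
is a subalgebra containing $H_v$, and $(1-e_v)\fb(1-e_v)=\fa_v$.

Conjugating by a cycle on a set which meets $\Gamma$ only in $v$, we can move $\langle w\rangle$ into $H_v$. This does not change the components $e_uw^ie_{u'}$ with $u,u'\in\Gamma\setminus\{v\}$, so these components lie in $\fa_v$. Since $we_{v'}=x$ and $we_v=(w^2e_{v'})x^*$, it follows that $w\in\fb$. Therefore $\fb$ contains $H_j$ for all $j\in\Gamma$, and $\fb=\fa$.
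\end{proof}

\begin{lemma}\label{l:root}
There is a non-zero $*$-invariant ideal $\fn\subseteq J$ of $\fa$, with $\fn=\fii\fn\fii$ and $\fn^2=0$, such that $1+y-y^*\in Q$ whenever $y\in e_u\fn e_v$ and $u\ne v$.
\end{lemma}

\begin{proof}
Call a $*$-invariant ideal $\fn\subseteq J$ {\it active} if $\tilde H\cap(1+\fn)$ has a $D$-composition factor on which both $t_1$ and $t_2$ act non-trivially. By Lemma~\ref{l:structure}\,(ii), $J$ is active. Let $\fn$ be a minimal active ideal.

The map $h\mapsto h-1+\fn^2$ is an $\tilde H$-equivariant homomorphism from $\tilde H\cap(1+\fn)$ to the skew elements of $\fn/\fn^2$. Let $\X$ be the set of $y\in\fn$ such that $y-y^*+\fn^2$ lies in its image. This is an additive group, invariant under $*$ and under conjugation by $\tilde H$.

Let $\pi_i$ denote averaging over conjugation by $\langle t_i\rangle$. Then $(1-\pi_1)(1-\pi_2)$ is the projection of $\fa$ onto $e_1\fa e_2+e_2\fa e_1$. As $\fn^2$ is not active, this projection does not annihilate the image of our homomorphism. So there is an element $x\in\X\cap e_1\fn e_2$ with $x\notin\fn^2$. The ideal $\fa x\fa+\fa x^*\fa+\fn^2$ is active, and so it equals $\fn$. By nilpotency, $\fn=\fa x\fa+\fa x^*\fa$. In particular $\fn=\fii\fn\fii$.

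Put $\X_{uv}=\X\cap e_u\fn e_v$. If $y\in\X_{uv}$ with $u\ne v$ and $v\ge1$, then $hyh^{-1}=hy$ for all $h\in H_v$. By Lemma~\ref{l:corner} and its mirror image,
\begin{align*}
e_{u'}\fa\,\X_{uv}&\subseteq\X_{u'v}&&(v\ge1,\ u\ne v,\ u'\ne v),\\
\X_{uv}\,\fa e_{v'}&\subseteq\X_{uv'}&&(u\ge1,\ v\ne u,\ v'\ne u).
\end{align*}
Given $u\ne v$, choose distinct non-zero indices $i,j\notin\{1,2,u,v\}$. Cycles provide $a\in e_i\fa e_1$ and $b\in e_2\fa e_j$ with $a^*a=e_1$ and $bb^*=e_2$. Then $axb\in\X_{ij}$, and $axb$ generates the same ideal as $x$. At least one of $u$ and $v$ is non-zero. Applying the two inclusions in the appropriate order, we get $e_u\fa x\fa e_v\subseteq\X$. Hence $e_u\fn e_v\subseteq\X$ for all $u\ne v$.

Suppose that $\fn^2\ne0$. The ideal $\fn^2$ is generated by $e_1\fn e_3\fn e_2$. So there are $y\in e_1\fn e_3$ and $y'\in e_3\fn e_2$ with $yy'\notin\fn^3$. Take elements of $\tilde H$ congruent to $1+y-y^*$ and $1+y'-y'^*$ modulo $\fn^2$. Their commutator is congruent to $1+yy'-(yy')^*$ modulo $\fn^3$. Thus $\fn^2$ is active, a contradiction. Hence $\fn^2=0$, and the lemma follows.
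\end{proof}

\begin{proposition}\label{p:pair}
The group $F$ has an orthogonal pair in characteristic $p$.
\end{proposition}

\begin{proof}
Let $\tilde F$ be a finite subgroup of $\tilde G$ with image $F$. Consider the $k_0$-span of $\tilde F$ acting on $I_1$. By simplicity, the left and right actions have the same annihilator in $k_0\tilde F$. Choose a $k_0$-basis $\beta_1,\dots,\beta_r$ of this span from $\tilde F$. Choose a finite subfield $k_1\subseteq k_0$ such that the $k_1$-span $B$ of the $\beta_i$ contains the image of $\tilde F$ and the centroid elements induced by $\tilde F\cap Z(\tilde G)$.

It suffices to show that the $k_1$-algebra $B$ satisfies Lemma~\ref{l:equiv}\,(c), for then $B$ and $B^\vee$ give an orthogonal pair after extension of scalars. Suppose on the contrary that $z=\sum b_j\otimes c_j$ satisfies the condition there, with the $c_j$ linearly independent and $b_1\ne0$. For every $y\in I_1$, the element $z\cdot y=\sum b_jyc_j$ commutes with $\tilde F$.

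Fix a non-central $g\in\tilde G$, and let $y_0\ne0$ be the component of $g-1$ in $I_1$. The tuples $(a\beta_1a',\dots,a\beta_ra')$, with $a,a'\in I_1$, span a sub-bimodule of $I_1^r$. If it were proper, there would be a non-trivial $k_0$-linear relation among the $\beta_i$. So there are finitely many elements $a_{in},a'_{in}\in I_1$ such that
\begin{equation}\label{e:density}
\sum_na_{in}\beta_ja'_{in}=\delta_{ij}y_0\qquad(1\le i,j\le r).
\end{equation}

Now choose $X$ and $H$ so large that the following hold:
\begin{itemize}
\item $X$ contains $C_G(F)$ and the image of $g$, while $\tilde H$ contains $\tilde F$ and $g$;
\item $y_0\in\fa$, and the ideal $R=\fa y_0\fa$ contains $k_1y_0$ and all the $a_{in}$ and $a'_{in}$;
\item $g$ has support at least $2\ell rN$ on each natural module of $H$, where $N$ bounds the number of terms in the sums \eqref{e:density}.
\end{itemize}
Then $\fii=R$ or $\fii=R\oplus R^*$. So $R\fn R\ne0$, where $\fn$ is as in Lemma~\ref{l:root}. Let $K\subseteq\fn$ be an ideal of $\fa$ which is minimal subject to $0\ne K=RKR$. It is a $k_1$-space. Put $K_0=\{y\in K\mid RyR=0\}$. Every element of $K\setminus K_0$ generates $K$, so $M=K/K_0$ is a simple bimodule. Note that $e_1K_0e_1=0$.

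The endomorphism ring of the bimodule $M$ is a finite field $E\supseteq k_1$. We identify $M$ with the space of $n_1\times n_2$ matrices over $E$, where the columns and the rows form non-trivial absolutely simple modules for $E\otimes\fa$. These modules are natural, and $y_0$ acts on them as $g-1$. By \eqref{e:density}, each non-zero element of $E\otimes_{k_1}B$ has rank at least $2\ell r$ on both.

The $\tilde H$-conjugates of $e_1E^{n_1}$ span $E^{n_1}$. After conjugating the frame, we therefore find a column $u=e_1u$ with $b_1u\ne0$. Let $M_u$ be the set of matrices whose columns lie in the span of the $b_ju$. It is a right submodule of length at most $r$. If $K^*=K$, then $*$ acts on $M$ and normalizes $E$, and $M_u^*$ is a left submodule of length at most $r$. So the rows of all its members lie in a subspace $R_0$ of dimension at most $r$. If $K^*\ne K$, put $R_0=0$.

We choose a row $v$ such that $vBe_1=0$ and the rows $vc_j$ are linearly independent modulo $R_0$. This is possible by counting. The first condition defines a subspace of codimension at most $2(\ell-1)r$. For each non-zero $E$-linear combination $c$ of the $c_j$, the condition $vc\in R_0$ has codimension at least $r$ in this subspace. There are fewer than $|E|^r$ such combinations.

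Let $y\in e_1K$ map to the matrix $uv$. The element $z\cdot y$ is a sum of terms
\[
\lambda fyf'=f(\lambda yf'f)f^{-1}\qquad(\lambda\in k_1,\ f,f'\in\tilde F).
\]
Since $vBe_1=0$, we have $\lambda yf'fe_1\in e_1K_0e_1=0$. Hence $\lambda yf'f\in\sum_{i\ne1}e_1\fn e_i$. As $\fn^2=0$, Lemma~\ref{l:root} now shows that
\[
h=1+z\cdot y-(z\cdot y)^*\in Q .
\]
This element commutes with $\tilde F$. Its image in $G$ lies in $O_p(H)\cap C_G(F)\le O_p(H)\cap X=1$. As $Z(\tilde G)$ is a $p'$-group, we get $h=1$. Thus $z\cdot y=(z\cdot y)^*$.

The image of $z\cdot y$ in $M$ is $\mu=\sum(b_ju)(vc_j)$, which has a row outside $R_0$. In particular $\mu\ne0$, so $z\cdot y$ generates $K$, and $K^*=K$. But then $\mu=\mu^*\in M_u^*$, and all rows of $\mu$ lie in $R_0$. This contradiction proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}\,(1)$]
Suppose first that $G$ is finitary. By Hall's classification \cite[Theorem 1.1]{Hall}, it is an infinite alternating group, or a finitary symplectic, unitary, orthogonal or special linear group of infinite dimension. Then $F$ is supported on a finite set or on a finite-dimensional non-degenerate subspace. It commutes with the infinite group of the same kind on the complement, contrary to hypothesis.

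So $G$ is not finitary. By Proposition~\ref{p:nonreg} it has the regular orbit property. Lemma~\ref{l:structure} and Proposition~\ref{p:pair} complete the proof.
\end{proof}

\section{Some classes of finite groups}

We finish by applying the criterion in both directions.

\begin{corollary}\label{c:positive}
Let $F$ be a finite subgroup of a non-linear simple locally finite group $G$. Then $C_G(F)$ is infinite in each of the following cases:
\begin{enumerate}
\item[(i)] $G$ is not of $p$-type for any prime $p$ dividing $|F|$; in particular, $G$ has a Kegel cover with alternating factors;
\item[(ii)] for each prime $p$, the group $F$ is $p$-nilpotent, or is $p$-soluble with cyclic Sylow $p$-subgroups.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (i) is immediate from Theorem~\ref{main}. In case (ii), a central extension $\tilde F$ by a $p'$-group inherits the hypothesis at $p$. Let $B$ be a non-zero quotient of $\overline\F_p\tilde F$.

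If $\tilde F$ is $p$-nilpotent, then each block of $B$ has a unique simple module, so $\Hom_B(B^\vee,B)\ne0$. In the other case $\overline\F_p\tilde F$ is serial \cite{Sri}, and hence so is $B$. An indecomposable projective $B$-module of greatest length is then injective, and again $\Hom_B(B^\vee,B)\ne0$. By Lemma~\ref{l:equiv}, $F$ has no orthogonal pair.
\end{proof}

Case (ii) covers the nilpotent groups (compare \cite{BH}), the dihedral groups, and the groups all of whose Sylow subgroups are cyclic.

\begin{corollary}
For each $n\ge4$, the group $\Alt(n)$ has trivial centralizer in some non-linear simple locally finite group. The least order of a finite self-centralizing subgroup of a non-linear simple locally finite group is $12$.
\end{corollary}

\begin{proof}
Let $F=\Alt(n)$. We claim that, for some $p$, there are pairwise non-isomorphic simple $\overline\F_pF$-modules $Y$, $Y_1$ and $Y_2$ with $\Ext^1(Y_i,Y)\ne0$ for $i=1,2$. For $n=4,5,6$, take $p=2$ and $Y$ trivial; the $Y_i$ then have dimension $1$, $2$ and $4$ respectively. For $n\ge7$, take a prime $p\ge7$ with $n/2<p\le n$. The Brauer tree of the principal block is a line with at least three edges. Take three consecutive edges, with $Y$ in the middle.

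Let $E_i$ be a non-split extension with socle $Y$ and top $Y_i$. Put $S=E_1\oplus E_2$, and let $T$ be the quotient of $S$ by a diagonal copy of $Y$. Both $E_i$ embed in $T$, so $S$ and $T$ have the same annihilator. The module $T$ has socle $Y$, and $Y$ occurs in it only once. Hence a non-zero homomorphism $T\to E_i$ would be injective, which is impossible. The group $F$ has trivial centre and acts faithfully on $S$. So $S$ and $T$ form an orthogonal pair.

Let $B$ and $G$ be as in Section~\ref{s:construction}. Since $T$ has only scalar endomorphisms, $Z(B)$ consists of scalars. Suppose that $x^{-1}fx=\chi(f)f$ for all $f\in F$. Then $x$ induces an automorphism of $B$. As the socle of $B$ involves only $Y$, we get $Y\otimes\chi\cong Y$, and so $\chi=1$. Thus $C_G(F)=1$.

Finally, a group of order less than $12$ is nilpotent or dihedral, so Corollary~\ref{c:positive} applies to it.
\end{proof}

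\end{document}
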